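\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title[The affine plank problem]{The affine plank problem in the plane and for Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bang's affine plank conjecture asserts that planks covering a convex body have total relative width at least one. We prove the lower bound $4\sqrt3-6=0.928\ldots$ for every convex body in the plane, where the known bound was $0.828\ldots$, and we improve the bound $2/(1+\sqrt d)$ in every dimension $d\ge2$. We also prove the conjecture itself for all Minkowski sums of centrally symmetric sets and affine images of bodies of constant width. This class contains both Bang's and Ball's cases. The proofs rest on a fixed point argument, which produces one inner product whose reflections are non-expanding on average for a whole family of inner products. The conjecture for general bodies remains open.
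\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and background}

Let $V=\R^d$, and let $K\subset V$ be a \textbf{convex body}, i.e., a compact convex set with non-empty interior. For $f\in V^*$ put
$$
h_K(f):=\max_{x\in K}f(x),\qquad W_K(f):=h_K(f)+h_K(-f).
$$
A \textbf{plank} is the closed region between two parallel hyperplanes. It can be written as
$$
\Pi=\{x\in V\mid |u(x)-m|\le w/2\},\qquad u\in V^*,\quad W_K(u)=1,
$$
and $w$ is then called the \textbf{relative width} of $\Pi$ with respect to $K$. Let $\beta(K)$ be the infimum of the sum of the relative widths, taken over all finite families of planks that cover $K$. This is an affine invariant, and a single plank shows that $\beta(K)\le1$.

Bang \cite{Bang} solved Tarski's problem by showing that the Euclidean widths of planks covering $K$ add up to at least the minimal width of $K$. In the same paper he asked for the following affine strengthening.

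\begin{conj}[Affine plank conjecture, \cite{Bang}]\label{conj}
$\beta(K)=1$ for every convex body $K$.
\end{conj}

This is open already for $d=2$; see the survey \cite{V}. Bang's theorem gives the conjecture for bodies of constant width. It is also known for planks in two directions (see \cite{G}) and for three planks in the plane \cite{H}. The main positive result is due to Ball; another proof was recently given in \cite{AP}.

\begin{theorem}[Ball, \cite{Ball}]\label{ball}
$\beta(K)=1$ if $K$ is centrally symmetric.
\end{theorem}

For arbitrary bodies, the bound $\beta(K)\ge 2/(d+1)$ (see \cite{CM}) was improved by Bakaev and Yehudayoff as follows.

\begin{theorem}[Bakaev--Yehudayoff, \cite{BY}]\label{by}
$\beta(K)\ge 2/(1+\sqrt d)$ for every convex body $K\subset\R^d$.
\end{theorem}

Results of this kind rest on Bang's lemma (Lemma \ref{bang}), which needs an inner product on $V$. One may choose it to suit the body, as is done for Theorem \ref{by}. Ball's idea is to let the Euclidean structure depend on the planks. We also let it depend on the planks, but select it by a different rule. Under this rule, a single inner product is as good on average as the one best suited to any given simplex circumscribed about $K$.

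We do not prove Conjecture \ref{conj} in full. The following subsections state what we do prove.

\subsection{Bounds for all convex bodies}

Our first result removes more than half of the gap left by Theorem \ref{by} in the plane.

\begin{theorem}[Planar bound]\label{plane}
For every convex body $K\subset\R^2$,
$$
\beta(K)\ge4\sqrt3-6=0.9282\ldots.
$$
\end{theorem}

When $K$ is a triangle, this value already follows from Bang's lemma with the inner product that makes $K$ equilateral, and we do not claim that case as new. The point is that no planar body is worse.

To treat all dimensions, put
$$
\rho_d:=\sqrt{\frac{2\lfloor (d+1)^2/4\rfloor}{d+1}},\qquad c_d:=\frac{2}{1+\rho_d}.
$$
Thus $\rho_d^2=\frac{d+1}2$ for odd $d$, and $\rho_d^2=\frac{d+1}{2}-\frac1{2(d+1)}$ for even $d$. The sequence $\rho_d$ is increasing, $c_1=1$ and $c_2=4\sqrt3-6$.

\begin{theorem}[Bound in dimension $d$]\label{alld}
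$\beta(K)\ge c_d$ for every convex body $K\subset\R^d$.
\end{theorem}

Since $\rho_d<\sqrt d$ for $d\ge2$, this is stronger than Theorem \ref{by} in each of these dimensions. The first values, rounded down, are
$$
\begin{array}{c|cccc}
d&2&3&4&5\\ \hline
2/(1+\sqrt d)&0.828&0.732&0.666&0.618\\
c_d&0.928&0.828&0.784&0.732
\end{array}
$$

\subsection{Minkowski sums and new cases of the conjecture}

Our estimates lose nothing under Minkowski addition, whatever the number of summands. This proves Conjecture \ref{conj} for a class that contains the cases of Bang and of Ball.

\begin{theorem}[Sum theorem]\label{sum}
Let $K=K_1+\cdots+K_r$ be a convex body, where the $K_j$ are compact convex sets of arbitrary dimensions.
\begin{itemize}
\item[(1)] If each $K_j$ is centrally symmetric or is an affine image of a body of constant width, then $\beta(K)=1$.
\item[(2)] If each $K_j$ is as in (1) or has dimension at most $k$, where $k\ge1$, then $\beta(K)\ge c_k$.
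\end{itemize}
\end{theorem}

\begin{example}
Let $\Delta$ be a Reuleaux triangle. The prism $\Delta\times[0,1]$ is not centrally symmetric. It is not an affine image of a body of constant width either, because its difference body is a cylinder. Theorem \ref{sum} (1) shows that it satisfies Conjecture \ref{conj}. So does $g_1\Delta+\cdots+g_r\Delta+S$, for any $g_j\in GL_2(\R)$ and any centrally symmetric compact convex set $S\subset\R^2$.

By Theorem \ref{sum} (2), the bound $4\sqrt3-6$ holds in every dimension for Cartesian products of planar bodies and for Minkowski sums of triangles.
\end{example}

\subsection{Balanced inner products}

We identify a quadratic form $p(x)$ with its bilinear form $p(x,y)$. If $p$ is positive definite and $0\ne u\in V^*$, let $e_p(u)$ be the unique vector that is $p$-orthogonal to $\ker u$ and satisfies $u(e_p(u))=1$.

If $u(a)=1$, then $2e_p(u)-a$ is the $p$-orthogonal reflection of $a$ in the line $\R e_p(u)$. It has the same $p$-length as $a$, but it may be much longer for another inner product. Our main tool says that this can be avoided on average.

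\begin{theorem}[Balancing theorem]\label{balance}
Let $u_i\in V^*$, $a_i\in V$ and $t_i>0$ satisfy $u_i(a_i)=1$ for $i=1,\ldots,n$. Let $\cP$ be a non-empty compact convex set of positive definite quadratic forms on $V$. Then there is $p\in\cP$ such that
$$
\sum_{i=1}^n t_i\,q\bigl(2e_p(u_i)-a_i\bigr)\le\sum_{i=1}^n t_i\,q(a_i)\qquad\text{for all }q\in\cP.
$$
\end{theorem}

We apply it through the following invariant. For $v\in V$, let $[v]$ denote the segment with endpoints $\pm v/2$.

\begin{define}\label{defrho}
Let $K\subset V$ be a convex body.
\begin{itemize}
\item[(1)] For a non-empty compact convex set $Z$, let $R_K(Z)$ be the least $\lambda\ge0$ such that $\lambda K$ contains a translate of $Z$.
\item[(2)] Let $\cQ(K)$ be the set of positive semidefinite quadratic forms $q$ with $q\le1$ on $K-K$.
\item[(3)] A finite family $(t_i,v_i)$, where $t_i>0$ and $v_i\in V$, is \textbf{admissible} for $K$ if
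$$
\sum_i t_i=1\qquad\text{and}\qquad\sum_i t_i\,q(v_i)\le1\quad\text{for all }q\in\cQ(K).
$$
\item[(4)] Let $\rho(K)$ be the supremum of $R_K\bigl(\sum_i t_i[v_i]\bigr)$ over all admissible families.
\end{itemize}
\end{define}

\begin{theorem}\label{main}
For every convex body $K$,
$$
\beta(K)\ge\frac{2}{1+\rho(K)}.
$$
\end{theorem}

The paper is arranged as follows. In \S2 we recall facts on containment and Bang's lemma. Theorems \ref{balance} and \ref{main} are proved in \S3. In \S4 we estimate $\rho(K)$ and deduce Theorems \ref{plane}, \ref{alld} and \ref{sum}. Two applications and the limit of the method are discussed in \S5, and \S6 lists open questions.

\section{Preliminaries}

Everything in this section is known. We include the short proofs in the form that we need. Throughout, $K$ is a convex body in $V$, and $Z,Z'$ are non-empty compact convex sets.

\begin{lemma}\label{R}
\begin{itemize}
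\item[(1)] For $\lambda\ge0$, we have $R_K(Z)\le\lambda$ if and only if $\lambda K$ contains a translate of $Z$.
\item[(2)] $R_K$ is monotone under inclusion, $R_K(\lambda Z)=\lambda R_K(Z)$ for $\lambda\ge0$, and $R_K(Z+Z')\le R_K(Z)+R_K(Z')$.
\item[(3)] $R_K([a])\le1$ for $a\in K-K$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) and (2) follow from $\lambda K+\mu K=(\lambda+\mu)K$ for $\lambda,\mu\ge0$. If $a=x-x'$ with $x,x'\in K$, then the segment from $x'$ to $x$ is a translate of $[a]$. This gives (3).
\end{proof}

The next lemma says that containment can be tested on circumscribed simplices; compare \cite{L}.

\begin{lemma}\label{helly}
If $R_K(Z)>\lambda\ge0$, then there are $f_0,\ldots,f_d\in V^*$, some of which may be zero, such that
$$
\sum_{j=0}^df_j=0,\qquad\sum_{j=0}^dh_K(f_j)=1,\qquad\sum_{j=0}^dh_Z(f_j)>\lambda.
$$
\end{lemma}

\begin{proof}
We have $y+Z\subset\lambda K$ if and only if $y$ lies in all the half-spaces
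$$
\{y\in V\mid f(y)\le\lambda h_K(f)-h_Z(f)\},\qquad 0\ne f\in V^*.
$$
So these half-spaces have no common point. Those given by the coordinate functions and their negatives have compact intersection, hence finitely many of the half-spaces have no common point. By Helly's theorem, at most $d+1$ suffice.

By Farkas' lemma, suitable non-negative multiples $f_0,\ldots,f_d$ of the corresponding functionals satisfy
$$
\sum_jf_j=0,\qquad\sum_jh_Z(f_j)>\lambda\sum_jh_K(f_j).
$$
In particular, they are not all zero. For an interior point $x$ of $K$ we therefore have $\sum_jh_K(f_j)>\sum_jf_j(x)=0$. Dividing all the $f_j$ by $\sum_jh_K(f_j)$ finishes the proof.
\end{proof}

\begin{lemma}[Bang's lemma, \cite{Bang}]\label{bang}
Let $p$ be positive definite. For $i=1,\ldots,n$, let $0\ne u_i\in V^*$, $m_i\in\R$ and $w_i>0$. Then for every $y\in V$, the set $y+\sum_iw_i[e_p(u_i)]$ contains a point $x$ with
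$$
|u_i(x)-m_i|\ge w_i/2\qquad(i=1,\ldots,n).
$$
\end{lemma}

\begin{proof}
Put $z_i:=w_ie_p(u_i)/2$. The functional $p(z_i,\cdot)$ vanishes on $\ker u_i$, so it equals $\kappa_iu_i$ for some $\kappa_i\in\R$. Then $p(z_i)=\kappa_iw_i/2$, and hence $\kappa_i>0$.

For $\varepsilon\in\{\pm1\}^n$ put $x_\varepsilon:=y+\sum_j\varepsilon_jz_j$, and choose $\varepsilon$ that maximizes
$$
F(\varepsilon):=p(x_\varepsilon)-2\sum_j\varepsilon_j\kappa_jm_j.
$$
Reversing the $i$-th sign changes $F$ by
$$
-4\varepsilon_ip(z_i,x_\varepsilon)+4p(z_i)+4\varepsilon_i\kappa_im_i
=-4\kappa_i\Bigl(\varepsilon_i\bigl(u_i(x_\varepsilon)-m_i\bigr)-\frac{w_i}2\Bigr).
$$
This change is not positive, so $x=x_\varepsilon$ has the required property.
\end{proof}

\section{Proofs of Theorems \ref{balance} and \ref{main}}

The fixed point step in the first proof is the standard one for variational inequalities; see \cite{HS}.

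\begin{proof}[\textbf{Proof of Theorem \ref{balance}}]
For $p\in\cP$ put $b_i(p):=2e_p(u_i)-a_i$. If $p$ is viewed as an isomorphism $V\to V^*$, then
$$
e_p(u_i)=\frac{p^{-1}u_i}{u_i(p^{-1}u_i)}.
$$
Thus $b_i(p)$ depends continuously on $p$.

Fix an inner product $\langle\ ,\ \rangle$ on the finite-dimensional space of all quadratic forms on $V$. Define an element $G(p)$ of this space by
$$
\langle G(p),q\rangle=\sum_it_i\bigl(q(b_i(p))-q(a_i)\bigr)\qquad\text{for all }q.
$$
This is possible because the right-hand side is linear in $q$. The map $G$ is continuous on $\cP$.

The vector $k_i:=a_i-e_p(u_i)$ lies in $\ker u_i$, so it is $p$-orthogonal to $e_p(u_i)$. Since $a_i=e_p(u_i)+k_i$ and $b_i(p)=e_p(u_i)-k_i$, we obtain $p(b_i(p))=p(a_i)$. Therefore
\begin{equation}\label{zero}
\langle G(p),p\rangle=0\qquad\text{for all }p\in\cP.
\end{equation}

Let $\pi$ be the nearest point projection onto $\cP$. By Brouwer's theorem, the continuous map $p\mapsto\pi(p+G(p))$ from $\cP$ to itself has a fixed point $p$. This $p$ is the point of the convex set $\cP$ nearest to $p+G(p)$, so
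$$
\langle G(p),q-p\rangle\le0\qquad\text{for all }q\in\cP.
$$
By \eqref{zero}, this says that $\langle G(p),q\rangle\le0$ for all $q\in\cP$, which is the assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Assume that $\beta(K)<2/(1+\rho(K))$. Take a plank covering of total relative width less than this bound, and widen each plank slightly. We obtain $u_i\in V^*$ with $W_K(u_i)=1$, and numbers $m_i\in\R$ and $w_i>0$, such that
\begin{equation}\label{cover}
K\subset\bigcup_{i=1}^n\{x\mid|u_i(x)-m_i|<w_i/2\},\qquad s:=\sum_{i=1}^nw_i<\frac2{1+\rho(K)}.
\end{equation}
Choose $0<\delta<1$ so small that
\begin{equation}\label{delta}
\frac s2\Bigl(1+\frac{\rho(K)}{\sqrt{1-\delta}}\Bigr)\le1.
\end{equation}
Put $t_i:=w_i/s$. Since $W_K(u_i)=1$, there is $a_i\in K-K$ with $u_i(a_i)=1$.

The set $K-K$ is a bounded neighborhood of the origin. Hence the convex set $\cQ(K)$ is compact and contains a positive definite form $q_0$. Thus
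$$
\cP:=\{(1-\delta)q+\delta q_0\mid q\in\cQ(K)\}
$$
is a compact convex subset of $\cQ(K)$ that consists of positive definite forms. Let $p\in\cP$ be given by Theorem \ref{balance}, and write $e_i:=e_p(u_i)$ and $b_i:=2e_i-a_i$.

For $q\in\cQ(K)$ and $q':=(1-\delta)q+\delta q_0$, we have
$$
(1-\delta)\sum_it_i\,q(b_i)\le\sum_it_i\,q'(b_i)\le\sum_it_i\,q'(a_i)\le1.
$$
So the family $(t_i,\sqrt{1-\delta}\,b_i)$ is admissible. By Definition \ref{defrho} and Lemma \ref{R},
$$
R_K\Bigl(\sum_it_i[b_i]\Bigr)\le\frac{\rho(K)}{\sqrt{1-\delta}},\qquad
R_K\Bigl(\sum_it_i[a_i]\Bigr)\le1.
$$
Since $e_i=(a_i+b_i)/2$, we have $[e_i]\subset\frac12[a_i]+\frac12[b_i]$. Hence \eqref{delta} gives
$$
R_K\Bigl(\sum_iw_i[e_i]\Bigr)\le\frac s2R_K\Bigl(\sum_it_i[a_i]\Bigr)+\frac s2R_K\Bigl(\sum_it_i[b_i]\Bigr)\le1.
$$
So $y+\sum_iw_i[e_i]\subset K$ for some $y\in V$. Now Lemma \ref{bang} produces a point $x\in K$ with $|u_i(x)-m_i|\ge w_i/2$ for all $i$. This contradicts \eqref{cover}.
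\end{proof}

\section{Proofs of Theorems \ref{plane}, \ref{alld} and \ref{sum}}

By Theorem \ref{main}, it remains to bound $\rho(K)$ from above. We start with a numerical inequality.

\begin{lemma}\label{num}
Let $\xi_0,\ldots,\xi_d$ be real numbers with sum zero. Put $N:=\frac12\sum_j|\xi_j|$ and $Q:=\frac12\sum_j\xi_j^2$. Then
$$
Q\le N^2\le\rho_d^2\,Q.
$$
\end{lemma}

\begin{proof}
We may assume that $N>0$. Suppose that $k$ of the numbers are positive and $l$ are negative, so that $k,l\ge1$ and $k+l\le d+1$. In each of these two groups the absolute values add up to $N$. Hence
$$
\Bigl(\frac1k+\frac1l\Bigr)N^2\le2Q\le2N^2,
$$
where the first inequality is Cauchy--Schwarz. Finally,
$$
\frac1k+\frac1l\ge\frac{d+1}{k(d+1-k)}\ge\frac{d+1}{\lfloor(d+1)^2/4\rfloor}=\frac2{\rho_d^2}.
$$
\end{proof}

\begin{prop}\label{dim}
$\rho(K)\le\rho_d$ for every convex body $K\subset\R^d$.
\end{prop}

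\begin{proof}
Let $(t_i,v_i)$ be admissible, put $Z:=\sum_it_i[v_i]$, and assume that $R_K(Z)>\rho_d$. Take $f_0,\ldots,f_d$ as in Lemma \ref{helly} with $\lambda=\rho_d$, and define
$$
N(v):=\frac12\sum_j|f_j(v)|,\qquad q(v):=\frac12\sum_jf_j(v)^2.
$$

First we check that $q\in\cQ(K)$. For $x\in K$, the numbers $\lambda_j(x):=h_K(f_j)-f_j(x)$ are non-negative and add up to $1$. So for $x,x'\in K$,
$$
N(x-x')=\frac12\sum_j|\lambda_j(x')-\lambda_j(x)|\le1.
$$
The first inequality of Lemma \ref{num} now gives $q(x-x')\le1$.

Next, $h_Z(f)=\frac12\sum_it_i|f(v_i)|$ for all $f\in V^*$. By the second inequality of Lemma \ref{num}, Cauchy--Schwarz and admissibility,
$$
\sum_jh_Z(f_j)=\sum_it_iN(v_i)\le\rho_d\sum_it_i\sqrt{q(v_i)}\le\rho_d\Bigl(\sum_it_i\,q(v_i)\Bigr)^{1/2}\le\rho_d.
$$
This contradicts the choice of the $f_j$.
\end{proof}

Note that the form $q$ in this proof is known only after $Z$ has been chosen. This is why Theorem \ref{balance} has to treat all forms at the same time.

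\begin{proof}[\textbf{Proof of Theorems \ref{plane} and \ref{alld}}]
Theorem \ref{main} and Proposition \ref{dim} give $\beta(K)\ge2/(1+\rho_d)=c_d$. For $d=2$ we have $\rho_2=2/\sqrt3$, so
$$
c_2=\frac{2\sqrt3}{2+\sqrt3}=4\sqrt3-6.
$$
\end{proof}

For Theorem \ref{sum} we need three estimates that do not involve the dimension.

\begin{prop}\label{free}
\begin{itemize}
\item[(1)] If $\alpha K$ contains a translate of $-K$, where $\alpha\ge1$, then $\rho(K)\le(1+\alpha)/2$.
\item[(2)] If $E\subset K-K\subset\lambda E$ for an ellipsoid $E$ centered at the origin and some $\lambda\ge1$, then $\rho(K)\le\lambda$.
\item[(3)] If $K_j\subset V_j$ are convex bodies, then $\rho(K_1\times\cdots\times K_r)\le\max_j\rho(K_j)$.
\end{itemize}
\end{prop}

\begin{proof}
In each case, let $(t_i,v_i)$ be admissible for the body in question, and put $Z:=\sum_it_i[v_i]$.

(1) Translating $K$ does not change $\rho(K)$. If $-K\subset\alpha K+y$, replace $K$ by $K+y/(1+\alpha)$, so that $-K\subset\alpha K$. For $0\ne f\in V^*$, the form $f^2/W_K(f)^2$ belongs to $\cQ(K)$. Hence
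$$
h_Z(f)\le\frac12\Bigl(\sum_it_if(v_i)^2\Bigr)^{1/2}\le\frac{W_K(f)}2\le\frac{1+\alpha}2\,h_K(f).
$$
Thus $Z\subset\frac{1+\alpha}2K$.

(2) Let $|\cdot|$ be the norm with unit ball $E$. Then $|\cdot|^2/\lambda^2\in\cQ(K)$, and Lemma \ref{R} gives $R_K([v])\le|v|$ for all $v$. Therefore
$$
R_K(Z)\le\sum_it_i|v_i|\le\Bigl(\sum_it_i|v_i|^2\Bigr)^{1/2}\le\lambda.
$$

(3) Let $K$ be the product, let $\pi_j$ be the projection to $V_j$, and put $\lambda:=\max_j\rho(K_j)$. If $q\in\cQ(K_j)$, then $q\circ\pi_j\in\cQ(K)$. So $(t_i,\pi_jv_i)$ is admissible for $K_j$, and there is $y_j\in V_j$ with $y_j+\pi_jZ\subset\lambda K_j$. It follows that $(y_1,\ldots,y_r)+Z\subset\lambda K$.
\end{proof}

Together with Theorem \ref{main}, part (1) for $\alpha=1$ recovers Theorem \ref{ball}. Part (2) and John's theorem recover Theorem \ref{by}.

\begin{proof}[\textbf{Proof of Theorem \ref{sum}}]
Since $c_1=1$, it is enough to prove (2). Translate the summands so that each contains the origin, and discard those that are points. Then $K_j$ is a convex body in its linear span $V_j$.

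We claim that $\rho(K_j)\le\rho_k$ for all $j$. If $\dim K_j\le k$, this follows from Proposition \ref{dim}. If $K_j$ is centrally symmetric, then $\rho(K_j)\le1$ by Proposition \ref{free} (1). If $K_j$ is an affine image of a body of constant width, then $K_j-K_j$ is a linear image of a ball, that is, an ellipsoid in $V_j$. In this case $\rho(K_j)\le1$ by Proposition \ref{free} (2).

Put $\widetilde K:=K_1\times\cdots\times K_r$. By Proposition \ref{free} (3) and Theorem \ref{main}, we have $\beta(\widetilde K)\ge c_k$.

The addition map $\sigma:\bigoplus_jV_j\to V$ sends $\widetilde K$ onto $K$. So $W_{\widetilde K}(u\circ\sigma)=W_K(u)$ for all $u\in V^*$. Hence the preimages under $\sigma$ of planks covering $K$ are planks covering $\widetilde K$, with the same relative widths. Thus $\beta(K)\ge\beta(\widetilde K)\ge c_k$.
\end{proof}

\section{Applications and an example}

\subsection{A bound in terms of asymmetry}

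The \textbf{Minkowski asymmetry} of $K$ is $\alpha(K):=R_K(-K)$. Applying Theorem \ref{ball} to the translate of $(K-K)/(1+\alpha(K))$ contained in $K$ gives $\beta(K)\ge2/(1+\alpha(K))$. Our method halves the resulting upper bound for $1/\beta(K)-1$.

\begin{cor}
For every convex body $K$ of any dimension,
$$
\beta(K)\ge\frac4{3+\alpha(K)}.
$$
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{free} (1).
\end{proof}

\subsection{Homothets avoiding an arrangement}

A conjecture going back to Davenport states that, for any $n$ affine hyperplanes, $K$ contains a translate of $K/(n+1)$ whose interior meets none of them. Its relation to Conjecture \ref{conj} was observed by Alexander \cite{A}. The usual argument gives the following.

\begin{cor}
Let $K\subset\R^d$ be a convex body, and let $H_1,\ldots,H_n$ be affine hyperplanes. Then $K$ contains a translate of $\frac{c_d}{n+c_d}K$ whose interior meets no $H_i$. For $d=2$ this ratio is at least $1/(1.078\,n+1)$.
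\end{cor}

\begin{proof}
Let $0<t<c_d/(n+c_d)$. For $y\in(1-t)K$ we have $y+tK\subset K$. The points $y\in V$ for which $y+tK$ meets $H_i$ form a plank of relative width $t/(1-t)$ with respect to $(1-t)K$. Since $nt/(1-t)<c_d$, Theorem \ref{alld} gives a point $y_t\in(1-t)K$ outside all these planks.

Let $t$ tend to $c_d/(n+c_d)$ and pass to a convergent subsequence of the $y_t$. The limiting homothet lies in $K$ and on one closed side of each $H_i$. Finally, $1/c_2=\frac12+\frac1{\sqrt3}<1.078$.
\end{proof}

\subsection{The triangle}

Proposition \ref{dim} is sharp in the plane, so Theorem \ref{main} alone cannot improve Theorem \ref{plane}.

\begin{example}
Let $T$ be an equilateral triangle with unit edge vectors $a_1,a_2,a_3$ and outer unit normals $v_1,v_2,v_3$. Every quadratic form $q$ satisfies
$$
\sum_iq(v_i)=\tfrac32\operatorname{tr}q=\sum_iq(a_i).
$$
Hence the family $(1/3,v_i)$ is admissible for $T$.

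The hexagon $Z=\frac13\sum_i[v_i]$ has support value $1/3$ in each direction $v_j$. Since $v_1+v_2+v_3=0$, the sum of the three support values is invariant under translation. This sum is $1$ for $Z$ and $\sqrt3/2$ for $T$. Thus $R_T(Z)\ge2/\sqrt3$, and so $\rho(T)=\rho_2$.
\end{example}

\section{Further problems}

Every convex polygon is a Minkowski sum of triangles and segments. So a positive answer to the first question below would reduce the planar case of Conjecture \ref{conj} to the triangle.

\begin{problem}
\begin{itemize}
\item[(1)] Is $\beta(K_1\times K_2)=\min\{\beta(K_1),\beta(K_2)\}$ for all convex bodies $K_1$ and $K_2$?
\item[(2)] Which convex bodies satisfy $\rho(K)=1$?
\item[(3)] Is there a version of Theorem \ref{balance} for non-quadratic convex functions that proves Conjecture \ref{conj} for the triangle?
\end{itemize}
\end{problem}

\end{document}
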